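\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\def\ZZ{{\mathbb{Z}}}
\def\RR{{\mathbb{R}}}
\def\Waf{{W_{\rm aff}}}
\def\Sa{{\widetilde{S}}}
\def\C{{\cal C}}
\def\wt{{\rm wt}}
\def\q{{\rm q}}
\begin{document}
\title{Bruhat hypercubes and the $d$-invariant in affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We prove that the largest hypercube interval in the Bruhat order of an affine Weyl group
has exactly twice the rank of the largest hypercube interval in the tilted Bruhat orders
of the finite Weyl group. For the affine symmetric group $\Sa_n$ this rank is at most
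$n\log_2 n,$ with equality precisely when $n$ is a power of two. We also show that the
largest Kazhdan-Lusztig $d$-invariant in $\Sa_n$ is $n\log_2 n+O(n).$
\end{abstract}

\section*{Introduction}
A Bruhat interval is called a hypercube if it is isomorphic to a Boolean lattice.
The problem of finding the largest rank $h(G)$ of a hypercube in a Coxeter group $G$
goes back to Reading \cite{Re}, who gave lower bounds for the finite Coxeter groups.
Ellenberg, Libedinsky, Plaza, Simental and Williamson \cite{ELPSW} discovered hypercubes
of rank $\frac n2\log_2 n$ in the symmetric group $S_n$ for $n$ a power of two.
Klein \cite{Kl} has recently shown that these are optimal, by proving
$h(S_n)\leq \frac n2\log_2 n$ for all $n.$

A closely related quantity is the $d$-invariant, which is the second coefficient of the
Kazhdan-Lusztig $R$-polynomial up to sign. It equals the rank for a hypercube.
In a finite Weyl group it counts the frozen variables of the open Richardson variety.
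Barkley, Gaetz and Lam \cite{BGL} proved that it depends only on the interval as a poset,
extending a theorem of Patimo \cite{Pa}. The hypercubes of \cite{ELPSW} were found in a
search for its largest value $d(G)$ for $G=S_n.$

Here we treat these two extremal problems for the affine Weyl groups, where, as far as we
know, even the orders of magnitude were open. The group is infinite, so the bound
$h(G)\leq\log_2|G|$ says nothing, and counting coatoms in the affine symmetric group $\Sa_n$
gives only a bound of order $n^2.$ Our answer is
\[ n\log_2 n-n< h(\Sa_n)\leq n\log_2 n, \qquad
h(\Sa_n)\leq d(\Sa_n)\leq n\log_2 n+2(n-1), \]
and $h(\Sa_n)=n\log_2 n$ when $n$ is a power of two, see Theorems 5.1 and 5.2.

The factor two between the finite and affine cases has an explanation in every type.
Brenti, Fomin and Postnikov \cite{BFP} defined the tilted Bruhat orders on a finite Weyl
group $W$ by means of the quantum Bruhat graph. Lam and Shimozono \cite{LS} showed that
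the covers of superregular elements of the affine Weyl group $\Waf$ are of two kinds,
near and far, and that each kind is governed by this graph. We split an arbitrary
hypercube into two such parts, with no regularity assumption. This gives
$h(\Waf)=2h_{\q}(W),$ where $h_{\q}(W)$ is the largest rank of a hypercube in a tilted
Bruhat order (Theorem 3.1).

In type $A$ each part is bounded by an entropy argument. It uses the generalized lifting
property of Tsukerman and Williams \cite{TW}. That property fails in affine Weyl groups
\cite{CS}, but it remains valid for transpositions of positions at distance less than $n,$
and these are enough for our purpose. The argument also extends Klein's bound to all
tilted Bruhat orders on $S_n.$

\section{Bruhat intervals and the $d$-invariant}
Let $G$ be a Coxeter group with length function $\ell$ and Bruhat order $\leq.$
Our general reference is \cite{BB}. We write $x\lessdot y$ for a cover and put
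$\ell(x,w):=\ell(w)-\ell(x).$ A simple reflection $s$ is an ascent of $z$ if $zs>z.$
The lifting property says that the maps $z\mapsto\min(z,zs)$ and $z\mapsto\max(z,zs)$
preserve the order. In particular, if $s$ is an ascent of both $y$ and $z,$ then
\begin{equation}\label{lift}
y\leq z \iff y\leq zs \iff ys\leq zs .
\end{equation}
Since $z\mapsto z^{-1}$ is an automorphism of the order, each statement on right
multiplication has a counterpart for left multiplication.

\begin{lem}
Suppose that $s$ is an ascent of every element of $P=[x,w].$ Then
$[xs,ws]=Ps\cong P$ and $[x,ws]=P\sqcup Ps\cong P\times\{0<1\}.$
\end{lem}
{\it Proof.} We have $Ps\subset[xs,ws],$ and $\min(z,zs)\in P$ for all $z\in[x,ws].$
So $[x,ws]=P\sqcup Ps.$ No element of $Ps$ lies below an element of $P,$ because it would
then belong to $P.$ The remaining relations are given by (\ref{lift}). \qed

\begin{dfn}
For $x\leq w,$ the $d$-invariant $d_{x,w}$ is defined by the expansion
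\[ R_{x,w}(q)=q^{\ell(x,w)}-d_{x,w}\,q^{\ell(x,w)-1}+\cdots \]
of the $R$-polynomial. We denote by $d(G)$ the supremum of the numbers $d_{x,w},$ and by
$h(G)$ the supremum of the ranks of the hypercube intervals in $G.$
\end{dfn}

We have $d_{x,x}=0$ and $d_{x,w}=d_{x^{-1},w^{-1}}.$ If $x\leq w$ and $s$ is an ascent of
both, the recursion for the $R$-polynomials gives
\begin{equation}\label{rec}
d_{xs,ws}=d_{x,w}, \qquad
d_{x,ws}=\left\{\begin{array}{ll}
d_{x,w}, & \textrm{if $xs\leq w,$}\\
d_{x,w}+1, & \textrm{otherwise.}
\end{array}\right.
\end{equation}

The Bruhat graph of $[x,w]$ joins two elements when they differ by a reflection.
A set of its edges is diamond-closed if it contains all edges of a $4$-cycle as soon as it
contains two consecutive ones. A set of edges is generating if the only diamond-closed set
containing it is the set of all edges.

\begin{prop}
$(1)$ {\rm (\cite[Theorem 6.3]{Br})} If $[x,w]$ is a hypercube, then $d_{x,w}=\ell(x,w).$
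Hence $h(G)\leq d(G).$ \\
$(2)$ {\rm (\cite{Dy2})} The number of coatoms of $[x,w]$ is at least $d_{x,w}.$ \\
$(3)$ {\rm (\cite[Theorem 1.2 and Section 2]{BGL})} The least size of a generating set is
$d_{x,w}.$ The edges of any maximal chain form a generating set.
\end{prop}

\begin{cor}
For $x\leq z\leq w,$ we have $d_{x,w}\leq d_{x,z}+d_{z,w}.$
\end{cor}
{\it Proof.} A diamond-closed set containing generating sets of $[x,z]$ and $[z,w]$
contains all edges of both subintervals, and so it contains a maximal chain of $[x,w].$ \qed

\section{One-sided intervals}
Let $\Delta$ be an irreducible crystallographic root system of rank $r,$ with Weyl group $W$
and coroot lattice $Q^{\vee}.$ The affine Weyl group $\Waf=W\ltimes Q^{\vee}$ acts on
$V=Q^{\vee}\otimes\RR.$ We write $t_{\lambda}$ for the translation by $\lambda$ and
$\bar z\in W$ for the image of $z\in\Waf.$ The affine roots $\alpha+k\delta,$
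$\alpha\in\Delta,$ $k\in\ZZ,$ are regarded as affine functions on $V,$ with $\delta=1.$
An affine root is positive if it is positive on the fundamental alcove $A.$
The inversion set of $z$ is
\[ N(z):=\{\beta>0 \; | \; z^{-1}\beta<0\}
=\{\beta \; | \; \beta>0 \textrm{ on } A,\ \beta<0 \textrm{ on } z(A)\}. \]

\begin{dfn}
A {\it direction} is a linear form $f$ on the span of the affine roots such that
$f(\delta)=0$ and $f(\alpha)\not=0$ for all $\alpha\in\Delta.$ Put
\[ \C_f:=\{z\in\Waf \; | \; f(\beta)>0 \textrm{ for all } \beta\in N(z)\}. \]
An interval is {\it one-sided} if it is contained in $\C_f$ for some direction $f.$
\end{dfn}

Every element $z$ belongs to some $\C_f.$ Indeed, one can take $f(\beta)=\beta(a)-\beta(b)$
for generic points $a\in A$ and $b\in z(A).$ A cover $y\lessdot s_{\beta}y$ will be labelled
by the positive root $\beta.$

\begin{lem}
Let $y\lessdot z$ be a cover with label $\beta.$ If $y\in\C_f$ and $f(\beta)>0,$ then
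$z\in\C_f.$
\end{lem}
{\it Proof.} There are length-additive factorizations $z=asb$ and $y=ab,$ where $s$ is a
simple reflection and $\beta=a(\alpha_s).$ Then
\[ N(y)=N(a)\sqcup aN(b), \qquad N(z)=N(a)\sqcup\{\beta\}\sqcup s_{\beta}\,aN(b). \]
Take $\gamma\in aN(b)$ and write $s_{\beta}\gamma=\gamma+c\beta.$ If $c\geq0,$ then
$f(s_{\beta}\gamma)>0.$ If $c<0,$ then $y^{-1}(\gamma+c\beta)$ is negative, because
$y^{-1}\gamma<0$ and $y^{-1}\beta>0.$ In this case the positive root $s_{\beta}\gamma$
lies in $N(y),$ and again $f(s_{\beta}\gamma)>0.$ \qed

\begin{prop}
Let $x\in\C_f$ and $x\leq w.$ Let $L$ be the set of labels of the covers
$x\lessdot y$ with $y\leq w.$ \\
$(1)$ If $f$ is positive on $L,$ then $[x,w]\subset\C_f.$ \\
$(2)$ If $f$ is negative on $L,$ then $[x^{-1},w^{-1}]$ is one-sided.
\end{prop}
{\it Proof.} (1) Order the positive roots by the value of $f$ at
$\beta/{\rm ht}(\beta),$ and break ties lexicographically by the coordinates of this vector.
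This is a reflection ordering. By Dyer's theorem \cite{Dy1}, every $z\geq x$ is joined to $x$
by a saturated chain with increasing labels. If $x<z\leq w,$ the first label lies in $L,$ so
$f$ is positive on all the labels. Lemma 2.1 gives $z\in\C_f.$ \\
(2) Consider the direction $g=-f\circ x.$ Since $N(x^{-1})=-x^{-1}N(x),$ we have
$x^{-1}\in\C_g.$ The covers of $x^{-1}$ in $[x^{-1},w^{-1}]$ have the labels $x^{-1}\beta,$
$\beta\in L,$ and $g(x^{-1}\beta)=-f(\beta)>0.$ So (1) applies. \qed
\medskip

We say that $\nu\in Q^{\vee}$ is {\it adapted} to $f$ if
$f(\alpha)\langle\alpha,\nu\rangle<0$ for all $\alpha\in\Delta.$ Equivalently, $\nu$ is
regular and $t_{\nu}\in\C_f.$ Such elements exist, and their positive multiples are also
adapted.

\begin{lem}
Let $\nu$ be adapted to $f,$ and let $x\leq w$ be elements of $\C_f.$ Then
$t_{\nu}x\leq t_{\nu}w,$ and this pair has the same length and the same $d$-invariant as
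$(x,w).$ If $[x,w]\subset\C_f,$ then $[t_{\nu}x,t_{\nu}w]=t_{\nu}[x,w]\cong[x,w].$
\end{lem}
{\it Proof.} The form $f$ is negative on $N(t_{\nu}^{-1}).$ For $z\in\C_f,$ the sets
$N(t_{\nu}^{-1})$ and $N(z)$ are therefore disjoint, which means
$\ell(t_{\nu}z)=\ell(t_{\nu})+\ell(z).$ Now apply the left versions of (\ref{lift}),
(\ref{rec}) and Lemma 1.1 along a reduced word of $t_{\nu}.$ \qed

\section{Tilted Bruhat orders}
Denote by $\rho$ the half sum of the positive roots of $\Delta.$

\begin{dfn}
(\cite{BFP}) The quantum Bruhat graph has the vertex set $W.$ For a positive root
$\alpha\in\Delta,$ it has an edge $u\rightarrow us_{\alpha}$ of weight $0$ if
$\ell(us_{\alpha})=\ell(u)+1,$ and an edge $u\rightarrow us_{\alpha}$ of weight
$\alpha^{\vee}$ if $\ell(us_{\alpha})=\ell(u)+1-\langle2\rho,\alpha^{\vee}\rangle.$
The tilted interval $[u,u']_{\q}$ consists of the vertices on the shortest directed paths
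from $u$ to $u',$ ordered by precedence on such paths. We denote by $h_{\q}(W)$ the largest
rank of a tilted interval which is a hypercube.
\end{dfn}

If $u\leq u',$ then $[u,u']_{\q}$ is the ordinary Bruhat interval. The weight of a path is
the sum of the weights of its edges.

\begin{prop}
{\rm (\cite[Lemma 1]{Po})} There is a directed path from any $u$ to any $u'.$ All shortest
ones have the same weight $\wt(u,u').$ The weight of any path from $u$ to $u'$ is
$\wt(u,u')+\gamma,$ where $\gamma$ is a sum of simple coroots, possibly empty.
\end{prop}

For $u,v\in W$ and a regular antidominant $\lambda\in Q^{\vee},$ put
$\langle u,\lambda,v\rangle:=ut_{\lambda}v^{-1}.$ This element determines the triple, and
\begin{equation}\label{len}
\ell(\langle u,\lambda,v\rangle)=\ell(t_{\lambda})-\ell(u)+\ell(v).
\end{equation}
We call $\lambda$ superregular if $\langle\alpha,\lambda\rangle<-2|W|-2$ for all positive
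$\alpha\in\Delta.$

\begin{prop}
{\rm (\cite[Proposition 4.4]{LS})} For superregular $\lambda,$ the elements covered by
$\langle u,\lambda,v\rangle$ are exactly the following: \\
$(1)$ $\langle u',\lambda+\mu,v\rangle,$ for the edges $u\rightarrow u'$ of weight $\mu;$ \\
$(2)$ $\langle u,\lambda+\mu,v'\rangle,$ for the edges $v'\rightarrow v$ of weight $\mu.$
\end{prop}

Lam and Shimozono used the covers of the first kind to realize the tilted Bruhat orders
inside $\Waf;$ see \cite{HY} for a geometric version. We use both kinds at once.
In what follows $\lambda$ is always taken so far from the walls that Proposition 3.2 applies
at every step of the chains under consideration. This is possible since their lengths are
bounded in advance.

\begin{lem}
Let $u,u',v,v'\in W.$ For $\lambda$ sufficiently far from the walls, put
\[ w=\langle u,\lambda,v\rangle, \qquad
x=\langle u',\lambda+\wt(u,u')+\wt(v',v),v'\rangle . \]
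Then $x\leq w,$ and $\langle y,\mu,z\rangle\mapsto(y,z)$ is an isomorphism from $[x,w]$ onto
$[u,u']_{\q}^{\rm op}\times[v',v]_{\q}.$
\end{lem}
{\it Proof.} A descending saturated chain starting at $w$ is the same thing as a shuffle of
a path starting at $u$ and a reversed path ending at $v.$ Any shuffle of shortest paths
from $u$ to $u'$ and from $v'$ to $v$ leads to $x.$ Hence $\ell(x,w)$ is the sum of the two
distances, and so every maximal chain of $[x,w]$ is a shuffle of two shortest paths.
Thus the maximal chains of the two posets correspond to each other. The map is injective on
elements, since $\mu=\lambda+\wt(u,y)+\wt(z,v)$ by Proposition 3.1. \qed
\medskip

Let $\nu\in Q^{\vee}$ be regular, and let $v\in W$ be such that $-v^{-1}\nu$ is antidominant.
For a fixed $y\in\Waf$ and large $M,$ we have
\begin{equation}\label{deep}
(t_{M\nu}y)^{-1}=\langle \bar y^{-1}v,\ \lambda_y-Mv^{-1}\nu,\ v\rangle,
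\end{equation}
where $\lambda_y\in Q^{\vee}$ does not depend on $M.$

\begin{lem}
A one-sided interval is isomorphic to the opposite of a tilted interval, and the map
$z\mapsto\bar z$ is injective on it.
\end{lem}
{\it Proof.} Let $P\subset\C_f$ be the interval, let $\nu$ be adapted to $f,$ and let $M$ be
large. By Lemma 2.2, $P':=(t_{M\nu}P)^{-1}$ is an interval isomorphic to $P.$ By (\ref{deep}),
all its elements have the same third entry $v.$ Let $\langle u,\lambda,v\rangle$ be its top and
$\langle u',\lambda',v\rangle$ its bottom. A maximal chain of $P'$ gives a path from $u$ to
$u'$ of weight $\lambda'-\lambda.$ So $\lambda'-\lambda=\wt(u,u')+\gamma$ as in
Proposition 3.1, with $\gamma$ independent of $M.$

For each simple root $\alpha_i,$ the graph has the cycle $v\rightarrow vs_i\rightarrow v$ of
weight $\alpha_i^{\vee}.$ Hence we can descend from the top of $P'$ to its bottom by following
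a shortest path from $u$ to $u'$ with covers of the first kind, and then one such cycle for each
summand of $\gamma$ with covers of the second kind. If $\gamma\not=0,$ this produces an element
of $P'$ whose third entry is not $v.$ Therefore $\gamma=0,$ and Lemma 3.1 with $v'=v$ shows that
the first entry identifies $P'$ with $[u,u']_{\q}^{\rm op}.$ Both assertions follow, the
second one by (\ref{deep}). \qed

\begin{thm}
For every affine Weyl group, we have $h(\Waf)=2h_{\q}(W).$
\end{thm}
{\it Proof.} Lemma 3.1 gives $h(\Waf)\geq2h_{\q}(W).$ Conversely, let $[x,w]$ be a hypercube,
and choose $f$ with $x\in\C_f.$ Divide the atoms into two classes according to the sign of $f$
on their labels. Let $z_+$ and $z_-$ be the joins of the two classes in the Boolean lattice
$[x,w].$ Then $[x,z_+]$ and $[x,z_-]$ are hypercubes whose sets of atoms are these two classes,
so their ranks add up to $\ell(x,w).$ By Proposition 2.1, the intervals $[x,z_+]$ and
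$[x^{-1},z_-^{-1}]$ are one-sided. By Lemma 3.2, each has rank at most $h_{\q}(W).$ \qed

\begin{cor}
We have $2h(W)\leq h(\Waf)\leq2\log_2|W|.$
\end{cor}

The next lemma will be needed for the $d$-invariant.

\begin{lem}
Let $\nu$ be regular, and let $y,z\in\Waf$ satisfy $\bar y=\bar z.$ If $M$ is large and
$t_{M\nu}y\leq t_{M\nu}z,$ then the $d$-invariant of this pair is at most $2r.$
\end{lem}
{\it Proof.} By (\ref{deep}), the inverses of the two elements have the form
$\langle u,\lambda,v\rangle\leq\langle u,\mu,v\rangle.$ By (\ref{len}), multiplication on either
side by a simple reflection of $W$ changes both lengths in the same way, so it preserves the
inequality and the $d$-invariant. Hence we may assume that $u$ is the identity and $v$ is the
longest element. Exactly $r$ edges start at $u,$ and exactly $r$ edges end at $v.$ So
$\langle u,\mu,v\rangle$ covers $2r$ elements, and Proposition 1.1 (2) applies. \qed

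\section{Affine permutations}
From now on $W=S_n,$ $n\geq2.$ The group $\Waf=\Sa_n$ consists of the bijections
$z:\ZZ\rightarrow\ZZ$ with $z(i+n)=z(i)+n$ and $\sum_{i=1}^n(z(i)-i)=0.$ Put
\[ z[l,a]:=\#\{m\leq l \; | \; z(m)>a\}. \]
Then $y\leq z$ if and only if $y[l,a]\leq z[l,a]$ for all $l,a\in\ZZ$
\cite[Theorem 8.3.7]{BB}.

The positive affine roots correspond to the pairs $a<b$ with $a\not\equiv b \pmod n,$ taken up
to a simultaneous shift by $n.$ Such a pair lies in $N(z)$ when $z^{-1}(a)>z^{-1}(b).$
Fix a direction $f.$ Its value on the pair $(a,b)$ has the sign of $\kappa(b)-\kappa(a)$ for a
unique bijection $\kappa:\ZZ/n\ZZ\rightarrow\{1,\ldots,n\}.$ We call $c_z(m):=\kappa(z(m))$
the {\it colour} of $z$ at the position $m.$ In these terms, $z$ belongs to $\C:=\C_f$ if and
only if
\begin{equation}\label{col}
m<m' \textrm{ and } z(m)>z(m') \;\Longrightarrow\; c_z(m)>c_z(m').
\end{equation}
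For a colour $c$ and for $0\leq k\leq n,$ define
\[ \mu_c(z;l,a):=\#\{m\leq l \; | \; z(m)>a,\ c_z(m)=c\}
-\#\{m>l \; | \; z(m)\leq a,\ c_z(m)=c\}, \]
\[ F_z(l,k):=\sum_{c>k}\mu_c(z;l,0). \]
Then
\begin{equation}\label{step}
F_z(l,k)-F_z(l-1,k)=\left\{\begin{array}{ll}
1, & \textrm{if $c_z(l)>k,$}\\
0, & \textrm{otherwise.}
\end{array}\right.
\end{equation}
In particular, $F_y-F_z$ is $n$-periodic in $l$ for any $y$ and $z.$ The following is a form
of the tableau criterion for the semi-infinite Bruhat order, cf.\ \cite{Is}.

\begin{lem}
For $y,z\in\C,$ we have $y\leq z$ if and only if $F_y\leq F_z$ everywhere.
\end{lem}
{\it Proof.} Put $F_z(l,k;a):=\sum_{c>k}\mu_c(z;l,a).$ When $a$ increases by one, $\mu_c$
decreases by one for $c=\kappa(a+1)$ and is unchanged for the other colours. So
$F_z(l,k;a)-F_z(l,k)$ does not depend on $z.$ An affine permutation is increasing on each
residue class, so at most one of the two terms of $\mu_c$ is nonzero. Therefore
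\[ z[l,a]=\sum_c\max(\mu_c(z;l,a),0)\geq F_z(l,k;a), \]
with equality if $\mu_c\geq0$ for $c>k$ and $\mu_c\leq0$ for $c\leq k.$

Assume $F_y\leq F_z$ and fix $l,a.$ By (\ref{col}), $\mu_c(y;l,a)>0>\mu_{c'}(y;l,a)$ implies
$c>c'.$ Hence, for a suitable $k,$
\[ y[l,a]=F_y(l,k;a)\leq F_z(l,k;a)\leq z[l,a]. \]
Conversely, assume $y\leq z$ and fix $l,k.$ By (\ref{col}), the values $z(m)$ with $m\leq l$ and
$c_z(m)\leq k$ are smaller than the values $z(m')$ with $m'>l$ and $c_z(m')>k.$ Choose $a$ such
that the former are $\leq a$ and the latter are $>a.$ Then
\[ F_y(l,k;a)\leq y[l,a]\leq z[l,a]=F_z(l,k;a). \]
This gives $F_y(l,k)\leq F_z(l,k).$ \qed

\begin{dfn}
A {\it short transposition} is a reflection $t_{ij}$ with $i<j<i+n;$ it exchanges $i+pn$ and
$j+pn$ for all $p\in\ZZ.$ It {\it splits} a pair $x\leq w$ if
\[ x(i)<x(j), \qquad w(i)>w(j), \]
and no other pair $i'<j'$ in $\{i,\ldots,j\}$ satisfies these two inequalities.
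\end{dfn}

There are only finitely many short transpositions. For $S_n,$ the next lemma follows from
\cite[Theorem 3.3 and Proposition 5.3]{TW}, which Patimo \cite{Pa} applied to the
$d$-invariant.

\begin{lem}
Suppose that $t=t_{ij}$ splits $x\leq w.$ \\
$(1)$ Each $m$ with $i<m<j$ is either high, i.e.\ $x(m)>x(j)$ and $w(m)>w(i),$ or low,
i.e.\ $x(m)<x(i)$ and $w(m)<w(j).$ \\
$(2)$ We have $x\lessdot xt\leq w,$ $x\leq wt\lessdot w$ and
\[ d_{x,wt}=d_{xt,w}=\left\{\begin{array}{ll}
d_{x,w}, & \textrm{if $xt\leq wt,$}\\
d_{x,w}-1, & \textrm{otherwise.}
\end{array}\right. \]
\end{lem}
{\it Proof.} (1) We use the minimality of $(i,j).$ If $x(m)>x(i),$ then $w(m)>w(i)>w(j),$
and this forces $x(m)>x(j).$ If $x(m)<x(i),$ then $x(m)<x(j),$ and so $w(m)<w(j).$ \\
(2) Give the mark $1$ to the low positions, the mark $2$ to $i$ and $j,$ and the mark $3$ to
the high positions. In each of $x,xt,w,wt,$ a position with a larger mark carries a larger
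value. Sort the marks into weakly decreasing order by exchanging adjacent increasing marks.
The positions $i,\ldots,j$ are distinct modulo $n,$ so each exchange is the right
multiplication by a simple reflection, and it is an ascent of all four current elements.
By (\ref{lift}) and (\ref{rec}), it preserves the order relations, the differences of lengths
and the $d$-invariants among them.

Let $u$ be the product of these simple reflections. The two marks $2$ end up adjacent, so
$tu=us$ for a simple reflection $s.$ We have $xu<xus,$ $wus<wu$ and $xu\leq wu.$ The lifting
property gives $xus\leq wu$ and $xu\leq wus.$ It remains to apply (\ref{rec}) to the pair
$xu\leq wus.$ \qed

\begin{lem}
Suppose that $t=t_{ij}$ splits $x\leq w,$ that $x,xt,w,wt\in\C,$ and that $xt\not\leq wt.$
Then there is an integer $k$ such that
\[ c_z(i)\leq k<c_z(j) \quad \textrm{for all } z\in[x,wt]\cap\C, \]
\[ c_z(j)\leq k<c_z(i) \quad \textrm{for all } z\in[xt,w]\cap\C. \]
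\end{lem}
{\it Proof.} Condition (\ref{col}) for $xt$ and $w$ gives $c_x(i)<c_x(j)$ and $c_w(j)<c_w(i).$
Consider the range $i\leq l<i+n.$ There $F_{xt}-F_x$ and $F_w-F_{wt}$ are the indicator
functions of the rectangles
\[ \{i\leq l<j,\ c_x(i)\leq k<c_x(j)\}, \qquad \{i\leq l<j,\ c_w(j)\leq k<c_w(i)\} \]
respectively. By Lemma 4.1, there is a point $(l,k)$ in this range where $F_{xt}>F_{wt}.$
By Lemmas 4.1 and 4.2, we also have $F_x\leq F_{wt}$ and $F_{xt}\leq F_w.$ So the point $(l,k)$
lies in both rectangles, and $F_x(l,k)=F_{wt}(l,k).$

Both $x$ and $wt$ now have a colour $\leq k$ at $i$ and a colour $>k$ at $j.$ In both of them,
a high position forms an inversion with $j,$ and a low position forms an inversion with $i.$
By (\ref{col}), both have colours $>k$ at the high positions and $\leq k$ at the low positions.
Hence (\ref{step}) gives
\[ F_x(m,k)=F_{wt}(m,k), \qquad i-1\leq m\leq j. \]
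For $z\in[x,wt]\cap\C,$ Lemma 4.1 shows that $F_z(m,k)$ takes the same values. By (\ref{step}),
this proves the first assertion. The two indicator functions agree at level $k,$ so we also
have $F_{xt}(m,k)=F_w(m,k)$ for $i-1\leq m\leq j.$ The second assertion follows in the same
way. \qed

\section{Entropy bounds}
Denote by $H(X)$ the Shannon entropy, in bits, of a random variable $X.$ If $X$ is obtained by
choosing between $X_0$ and $X_1$ with a fair coin, then $H(X)\geq\frac12(H(X_0)+H(X_1)).$
If moreover $X_0$ and $X_1$ have disjoint ranges, then $H(X)=\frac12(H(X_0)+H(X_1))+1.$
For a random element $Z$ of $\Sa_n,$ put
\[ E(Z):=\sum_{m=1}^nH(c_Z(m)). \]
Since there are $n$ colours, we have $E(Z)\leq n\log_2n.$

\begin{prop}
Let $x\leq w$ be elements of $\C.$ \\
$(1)$ We have $d_{x,w}\leq\frac n2\log_2n+2(n-1).$ \\
$(2)$ If $[x,w]\subset\C,$ then $d_{x,w}\leq\frac n2\log_2n.$
\end{prop}
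{\it Proof.} Put $\varepsilon=2(n-1)$ in case (1) and $\varepsilon=0$ in case (2). Let $Y$ be
the finite set of the elements $xu$ and $wu,$ where $u$ is a product of at most $\ell(x,w)$
short transpositions. Define a translation $\tau\in\Sa_n$ by
\[ \tau(a):=a+Mn(2\kappa(a)-n-1). \]
It satisfies (\ref{col}) and has the form $t_{M\nu}$ with $\nu$ adapted to $f.$ Left
multiplication by $\tau$ does not change the colours. For a fixed $y,$ the difference
$y(m)-y(m')$ is bounded above when $m<m',$ and it is bounded when $|m-m'|<n.$ So we can choose
$M$ so large that the following hold: \\
(a) $\tau Y\subset\C;$ \\
(b) for $z\in\tau Y$ and $0<|m-m'|<n,$ we have $z(m)<z(m')$ if and only if
$c_z(m)<c_z(m');$ \\
(c) Lemma 3.3 applies to all $y,z\in Y$ with $\bar y=\bar z.$

By Lemma 2.2, the pair $(\tau x,\tau w)$ has the same length and $d$-invariant as $(x,w).$
Let ${\cal F}$ be the smallest set of pairs which contains $(\tau x,\tau w),$ and which
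contains $(y,zt)$ and $(yt,z)$ whenever $t$ splits $(y,z)\in{\cal F}.$ By Lemma 4.2, each such
step passes to a subinterval whose length is smaller by one. So all entries of the pairs in
${\cal F}$ lie in $\tau Y.$

We claim that, for each $(y,z)\in{\cal F},$ there is a random element $Z$ of $[y,z]\cap\C$
with
\begin{equation}\label{ent}
E(Z)\geq2(d_{y,z}-\varepsilon).
\end{equation}
The proof is by induction on $\ell(y,z).$

First suppose that no short transposition splits $(y,z).$ If $c_y\not=c_z,$ then two residue
classes are ordered oppositely by $c_y$ and $c_z.$ We can represent them by $i<j<i+n$ with
$c_y(i)<c_y(j)$ and $c_z(i)>c_z(j).$ By (b), we get $y(i)<y(j)$ and $z(i)>z(j),$ and a minimal
pair with this property splits $(y,z).$ Hence $c_y=c_z,$ that is, $\bar y=\bar z.$ In case (1),
condition (c) gives $d_{y,z}\leq2(n-1).$ In case (2), both $y$ and $z$ lie in $\tau[x,w]$ by
Lemma 2.2, so $y=z$ by Lemma 3.2. In either case $d_{y,z}\leq\varepsilon,$ and the constant
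$Z=y$ satisfies (\ref{ent}).

Next suppose that $t=t_{ij}$ splits $(y,z).$ Let $Z_0$ and $Z_1$ be the random elements given by
the induction hypothesis for $(y,zt)$ and $(yt,z).$ If $yt\leq zt,$ then $d_{y,zt}=d_{y,z},$ and
we take $Z=Z_0.$ Otherwise, let $Z$ be chosen between $Z_0$ and $Z_1$ with a fair coin. By (a)
and Lemma 4.3, the colours of $Z_0$ and $Z_1$ at $i$ have disjoint ranges, and the same is true
at $j.$ Since $i\not\equiv j\pmod n,$ Lemma 4.2 gives
\[ E(Z)\geq\textstyle\frac12(E(Z_0)+E(Z_1))+2\geq2(d_{y,z}-1-\varepsilon)+2. \]
This proves (\ref{ent}). For the pair $(\tau x,\tau w),$ it yields
$2(d_{x,w}-\varepsilon)\leq n\log_2n.$ \qed

\begin{ex}
(Type $\widetilde A_1$) The elements $x=s_0s_1$ and $w=s_0s_1s_0s_1$ lie in a common set
$\C.$ They have the same ascent, so no short transposition splits them. The interval $[x,w]$
is a square, and $d_{x,w}=2>\frac n2\log_2n.$ Its atom $s_1s_0s_1$ is not in $\C.$ Thus the
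hypothesis of Proposition 5.1 (2) cannot be omitted.
\end{ex}

Let $\sigma(n)$ be the total number of ones in the binary expansions of $0,1,\ldots,n-1.$ Then
$\sigma(1)=0$ and
\[ \sigma(2^p+b)=\sigma(2^p)+\sigma(b)+b, \qquad 1\leq b\leq2^p. \]
In particular $\sigma(2^p)=p2^{p-1}.$ For $n=2^p,$ the next lemma is due to \cite{ELPSW}.
A similar recursion is used for tangencies of curves in \cite{AK}.

\begin{lem}
We have $h(S_n)\geq\sigma(n)>\frac n2\log_2n-\frac n2.$
\end{lem}
{\it Proof.} Let $a\geq b\geq1.$ The product of largest hypercubes in $S_a$ and $S_b$ is a
hypercube $P$ in the parabolic subgroup $S_a\times S_b$ of $S_{a+b}.$ Shuffle the first $a$
entries of its elements with the last $b$ entries, so that the latter come to the positions
$2,4,\ldots,2b.$ This can be done by adjacent exchanges, each of which moves an entry $>a$ to
the left of an entry $\leq a.$ Each exchange is an ascent of all the elements, so we obtain an
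interval isomorphic to $P$ by Lemma 1.1. The commuting reflections
$s_1,s_3,\ldots,s_{2b-1}$ are ascents of all its elements. Applying Lemma 1.1 to them in turn,
we get
\[ h(S_{a+b})\geq h(S_a)+h(S_b)+b. \]
This gives $h(S_n)\geq\sigma(n).$

The second inequality is clear for powers of two. Otherwise write $n=a+b$ with $a=2^p>b.$ By
convexity, $a\log_2a+b\log_2b\geq n\log_2n-n.$ By induction,
$2\sigma(n)>a\log_2a+b\log_2b+b.$ \qed

\begin{thm}
For all $n\geq2,$ we have
\[ n\log_2n-n<2\sigma(n)\leq h(\Sa_n)\leq2\left\lfloor\frac n2\log_2n\right\rfloor . \]
The equality $h(\Sa_n)=n\log_2n$ holds if and only if $n$ is a power of two.
\end{thm}
{\it Proof.} The lower bounds follow from Corollary 3.1 and Lemma 5.1. In the proof of
Theorem 3.1 we wrote the rank of any hypercube as the sum of the ranks of two one-sided
hypercubes. Each of these ranks is at most $\frac n2\log_2n,$ by Propositions 1.1 (1) and
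5.1 (2). If $n$ is a power of two, then $2\sigma(n)=n\log_2n.$ For other $n,$ the number
$n\log_2n$ is irrational. \qed
\medskip

Together with Theorem 3.1, this extends the bound of \cite{Kl} to the tilted orders.

\begin{cor}
A hypercube in a tilted Bruhat order on $S_n$ has rank at most $\frac n2\log_2n.$
\end{cor}

\begin{ex}
The bounds $2\sigma(n)$ and $2\lfloor\frac n2\log_2n\rfloor$ agree for $n\leq8.$ So
$h(\Sa_n)=2,4,8,10,14,18,24$ for $n=2,\ldots,8$ respectively.
\end{ex}

\begin{thm}
For all $n\geq2,$ we have
\[ n\log_2n-n<d(\Sa_n)\leq n\log_2n+2(n-1). \]
\end{thm}
{\it Proof.} The lower bound follows from $d(\Sa_n)\geq h(\Sa_n).$ Let $x\leq w,$ and choose $f$
with $x\in\C_f.$ Let $z$ be a maximal element of $[x,w]\cap\C_f.$ By Lemma 2.1, the form $f$ is
negative on the labels of all covers $z\lessdot y$ with $y\leq w.$ So $[z^{-1},w^{-1}]$ is
one-sided by Proposition 2.1 (2). The two parts of Proposition 5.1 give
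\[ d_{x,z}\leq\frac n2\log_2n+2(n-1), \qquad d_{z,w}=d_{z^{-1},w^{-1}}\leq\frac n2\log_2n. \]
Corollary 1.1 completes the proof. \qed

\begin{rem}
We do not know whether the term $2(n-1)$ can be removed from Theorem 5.2.
\end{rem}

\end{document}
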